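\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\se}{\subseteq}
\newcommand{\id}{\mathrm{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title{On the characterisation of Sidorenko systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear system over $\F_q$ is \emph{Sidorenko} if random subsets of $\F_q^n$ asymptotically minimise its number of solutions at every density. Kam\v{c}ev, Liebenau and Morrison proved that the shortest equation induced by such a system has even length. We show that this is the first of an infinite sequence of conditions: for every $d$, the shortest relation between the $d$-th tensor powers of the variables has even length, and this length at least doubles when $d$ increases by one. We also show that a Sidorenko system in $k$ variables is controlled by the Gowers norm $U^{\lfloor\log_2k\rfloor}$, which is best possible.

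We then prove that no such conditions can be completed to an effective characterisation. For every $q\ge4$ and every even $s\ge4$, it is undecidable whether a system whose shortest equation has length $s$ is Sidorenko. Finally, we answer a question of the same authors by finding a Sidorenko system that is not generated by Sidorenko equations.
\end{abstract}

\section{Introduction}

A graph is called Sidorenko if, among host graphs of a given edge density, a random one asymptotically contains the fewest copies of it. Sidorenko~\cite{sid} conjectured that all bipartite graphs have this property, and a counterexample was announced only recently~\cite{oai}. Saad and Wolf~\cite{sw} introduced the corresponding property for a system $L$ of linear forms over $\F_q$, where one counts the solutions to $L=0$ in subsets of $\F_q^n$, and raised the problem of characterising it.

For one equation with non-zero coefficients the answer is known. The equation is Sidorenko if~\cite{sw} and only if~\cite{fpz} its coefficients split into cancelling pairs. Systems were studied by Kam\v{c}ev, Liebenau and Morrison~\cite{klm}. Write $s(L)$ for the least number of non-zero coefficients in a non-trivial equation induced by $L$. Their main necessary condition is the following.

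\begin{thm}[Theorem 1.1 in~\cite{klm}]\label{t:klm}
If $s(L)$ is odd, then $L$ is not Sidorenko.
\end{thm}

They also showed that one of the shortest equations of a Sidorenko system must itself be Sidorenko~\cite{klm2}, and that systems built along a tree template are Sidorenko~\cite{klm}. Later, Altman~\cite{alt} proved that a system of two equations with no vanishing $2\times2$ minor is not Sidorenko; see~\cite{al,dlz} for related results on commonness. Cho, Conlon, Lee, Skokan and Versteegen~\cite{cclsv} gave a short proof of Theorem~\ref{t:klm} and showed that weakly norming systems are Sidorenko.

To state our first result, let $L$ have $k$ variables and let $C\se\F_q^k$ be its space of solutions over $\F_q$. A \emph{relation of degree $d$} is a non-zero vector $c\in\F_q^k$ such that
$$\sum_{i=1}^k c_i\,x_i^{(1)}x_i^{(2)}\cdots x_i^{(d)}=0\qquad\text{for all }x^{(1)},\dots,x^{(d)}\in C.$$
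Such relations go back to the work of Gowers and Wolf~\cite{gw} on true complexity. The \emph{length} of a relation is the size of its support. Let $s_d(L)$ be the least length of a relation of degree $d$, or $\infty$ if there is none, so that $s_1(L)=s(L)$.

For $B\se[k]$, the \emph{subsystem} $L_B$ is the system whose solution space is the projection of $C$ to $B$. Call a system \emph{mirrored} if its variables split into two tuples $x,y$ of equal length so that it is equivalent to
$$M_1(x)=M_1(y)=0,\qquad M_2(x)=M_2(y)$$
for some, possibly empty, systems $M_1,M_2$. As usual we consider only \emph{irredundant} systems, those that induce no equation $x_i=x_j$ with $i\ne j$.

\begin{thm}\label{t:girth}
Let $L$ be an irredundant Sidorenko system, and let $d\ge1$ be such that $s_d(L)$ is finite.
\begin{enumerate}
\item Some shortest relation of degree $d$ has a support $B$ for which $L_B$ is mirrored. In particular, $s_d(L)$ is even.
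\item If $d\ge2$, then $s_d(L)\ge2s_{d-1}(L)+s(L)-4$.
\end{enumerate}
Moreover $s(L)\ge4$, and hence $s_d(L)\ge2^{d+1}$.
\end{thm}

The case $d=1$ gives Theorem~\ref{t:klm} and the result of~\cite{klm2} quoted above. The bounds are attained by the \emph{cube} $Q_r$, whose solutions are the tuples $(x+\omega\cdot h)_{\omega\in\{0,1\}^r}$. It is Sidorenko by the monotonicity of the Gowers norms, and for $d<r$ the alternating sum over a $(d+1)$-dimensional face is a relation of degree $d$.

For $d\ge2$ the theorem yields forbidden subsystems in which all equations are long. Take the system whose solutions are the values of the polynomials of degree at most $e$ at $ed+2$ given points of $\F_q$. Its shortest equation has length $e+2$, and it has a relation of degree $d$. So if $ed+2<2^{d+1}$, it is not a subsystem of any Sidorenko system. We also obtain a bound on the number of variables that does not depend on the field.

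\begin{cor}\label{c:dim}
An irredundant Sidorenko system with $k$ variables and rank $m\ge1$ satisfies $k<13^{k-m-1}$.
\end{cor}

Cubes have $k=2^{k-m-1}$, so only the base can be improved. In Section~\ref{s:gowers} we prove an analytic counterpart of Theorem~\ref{t:girth}. Here $\Lambda_L(A)$ is the proportion of the solutions of $L$ that lie in $A^k$.

\begin{thm}\label{t:gowers}
Let $L$ be an irredundant Sidorenko system in $k\ge4$ variables and let $d=\lfloor\log_2k\rfloor$. Then every $A\se\F_q^n$ of density $\alpha$ satisfies
$$|\Lambda_L(A)-\alpha^k|\le2^k\,\|1_A-\alpha\|_{U^d}^{2/k}.$$
\end{thm}

For no $k$ or $q$ can $U^d$ be replaced by $U^{d-1}$, even qualitatively. For comparison, a general system in $k$ variables may need $U^{k-1}$.

One would like to go on adding conditions until they become sufficient. Our next result shows that this cannot be done effectively. By Theorem~\ref{t:klm}, an odd value of $s(L)$ settles the Sidorenko property. Every even value $s(L)\ge4$ leaves an undecidable problem.

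\begin{thm}\label{t:und}
Fix a prime power $q\ge4$ and an even integer $s\ge4$. No algorithm decides whether a given system $L$ over $\F_q$ with $s(L)=s$ is Sidorenko.
\end{thm}

In Section~\ref{s:und} we turn any linear information inequality into a system that is Sidorenko exactly when the inequality is valid. Theorem~\ref{t:und} then follows from a recent theorem of Konstantinidis, Li and Mogavero~\cite{bag}. The reduction rests on an entropy inequality, proved in Section~\ref{s:ent}, which also answers Question~5.4 of~\cite{klm}. That question asks whether some Sidorenko system has no presentation by Sidorenko equations, and its authors expected that none does.

\begin{thm}\label{t:ex}
Let $q\ge3$ and let $a,b,c\in\F_q^\times$ have sum zero. The system
$$x_1+x_2-x_3-x_4+ax_5+bx_6+cx_7=0,\qquad y_1+y_2-y_3-y_4=0$$
is Sidorenko, but it is not generated by Sidorenko equations.
\end{thm}

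There is no such example for $q=2$. A Sidorenko system is translation invariant, and over $\F_2$ every translation-invariant equation is Sidorenko.

\subsection{Notation and definitions}

Write $G=\F_q^n$ and fix a non-trivial additive character $\chi$ of $\F_q$. We identify a system with its coefficient matrix, which has full row rank. For $f_1,\dots,f_k:G\to\R$, let $\Lambda_L(f_1,\dots,f_k)$ be the average of $\prod_if_i(x_i)$ over the solutions $x\in G^k$, and put $\Lambda_L(f)=\Lambda_L(f,\dots,f)$. When $L$ is fixed we write $\Lambda_B$ for $\Lambda_{L_B}$.

We use the standard functional form of the definition (see~\cite{fpz,klm}). An irredundant system $L$ is Sidorenko if and only if
$$\Lambda_L(f)\ge1\qquad\text{for all $n$ and all $f:\F_q^n\to[0,\infty)$ with $\E f=1$.}$$
Write $f(x)=\sum_{\eta\in G}\widehat f(\eta)\chi(\eta\cdot x)$. If $L$ has columns $a_1,\dots,a_k\in\F_q^m$, then
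\begin{equation}\label{e:fourier}
\Lambda_L(f_1,\dots,f_k)=\sum_{\xi}\prod_{i=1}^k\widehat{f_i}(\xi a_i),
\end{equation}
where $\xi$ runs over the linear maps $\F_q^m\to G$. The tensor product is $(f\otimes g)(x,y)=f(x)g(y)$, and tuples of functions are tensored entry by entry.

In terms of its solution space, a system in $2t$ variables is mirrored if and only if, after reordering the variables,
\begin{equation}\label{e:mirror}
C=\{(x,x+e):x\in D,\ e\in E\}\qquad\text{for some subspaces }E\se D\se\F_q^t.
\end{equation}

\section{Proof of Theorem~\ref{t:girth}}

If $\E g=0$ and $|g|\le1$, then a Sidorenko system satisfies
\begin{equation}\label{e:expand}
\sum_{\emptyset\ne B\se[k]}\Lambda_B(g)=\Lambda_L(1+g)-1\ge0.
\end{equation}
We will show that a largest term of this sum always comes from a mirrored subsystem. Tensor products have been used to compare such terms in~\cite{alt,cclsv,dlz}, and non-positive subhypergraphs were used as obstructions to the Sidorenko property in~\cite{clv}.

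A \emph{coloured density} is a functional $P(g_1,\dots,g_r)=\Lambda_L(g_{\phi(1)},\dots,g_{\phi(k)})$, where $L$ is a system and $\phi:[k]\to[r]$. It is defined on $r$-tuples of real functions on $\F_q^n$, for every $n$. It is multiplicative under tensor products, it is a homogeneous polynomial for each $n$, and it equals $1$ at the all-ones tuple. Call $P$ \emph{positive} if it is never negative.

\begin{lem}\label{l:isolate}
Let $\mathcal F$ be the family of all $r$-tuples or, with $r=1$, the family of all $[-1,1]$-valued functions of mean zero. Let $P_1,\dots,P_N$ be coloured densities with $\sum_jP_j\ge0$ on $\mathcal F$. If $g\in\mathcal F$ and $\max_j|P_j(g)|>0$, then this maximum is attained by a positive $P_j$.
\end{lem}

\begin{proof}
Coloured densities that differ on $\F_q^n$ also differ on every larger space. So there are $[0,1]$-valued tuples $h$, arbitrarily close to the all-ones tuple, at which distinct functionals among the $P_j$ take distinct positive values. If $h$ is close enough, every maximiser of $|P_j(g\otimes h)|$ is a maximiser of $|P_j(g)|$. Hence the maximisers of $|P_j(g\otimes h)|$ are $\nu\ge1$ copies of a single functional $P$.

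Suppose that $P(u)<0$ for some tuple $u$, which we may scale to be $[-1,1]$-valued. The tuple $(g\otimes h)^{\otimes2t}\otimes u$ lies in $\mathcal F$, and as $t\to\infty$,
$$\sum_jP_j\big((g\otimes h)^{\otimes2t}\otimes u\big)=P(g\otimes h)^{2t}\big(\nu P(u)+o(1)\big)<0.$$
This contradiction shows that $P$ is positive.
\end{proof}

The next lemma serves only as a tool, and we include a full proof. Its statement is modelled on the positive graph conjecture of Antol\'in Camarena, Cs\'oka, Hubai, Lippner and Lov\'asz~\cite{pos}, from whom we also take the idea of refining positive partitions.

\begin{lem}\label{l:pos}
If $\Lambda_L(g)\ge0$ for all $n$ and all $g:\F_q^n\to\R$, then $L$ is mirrored.
\end{lem}

\begin{proof}
Call a partition of $[k]$ \emph{positive} if the coloured density with one function for each class is positive. The trivial partition is positive. Every class of a positive partition has even size, as one sees by using the constant $-1$ on that class and $1$ elsewhere. Take a positive partition with as many classes as possible.

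We first show that all its classes are pairs. Suppose that a class $B$ has size $b\ge4$. Let $F(g)$ be the density with $g$ on $B$ and given functions on the other classes. For $S\se B$, let $P_S$ be the coloured density with $g'$ on $S$, $g$ on $B\setminus S$, and the same functions elsewhere. Then $\sum_SP_S=F(g+g')\ge0$. By maximality, only $P_\emptyset$ and $P_B$ are positive. So Lemma~\ref{l:isolate} gives $|P_S|\le\max\{F(g),F(g')\}$ for every $S$. Hence, for $0\le\lambda\le1$,
$$F\big((1-\lambda)g+\lambda g'\big)=\sum_S\lambda^{|S|}(1-\lambda)^{b-|S|}P_S\le\max\{F(g),F(g')\}.$$
Thus the set $\{F\le1\}$ is convex. Its Minkowski functional is $F^{1/b}$, so $F$ is convex. The coefficient of $\lambda^2$ in $F(g+\lambda g')$ is therefore non-negative, that is, $\sum_{|S|=2}P_S\ge0$ for all choices of the functions. By Lemma~\ref{l:isolate} at the all-ones tuple, some $P_S$ with $|S|=2$ is positive. This contradicts maximality.

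So the classes are pairs $\{i,\sigma(i)\}$, and $k=2t$. Given functions $g_1,\dots,g_k$, place $g_i+g_{\sigma(i)}$ on the class $\{i,\sigma(i)\}$ and expand. This gives $\sum_\phi P_\phi\ge0$, where $P_\phi=\Lambda_L(g_{\phi(1)},\dots,g_{\phi(k)})$ and $\phi$ runs over the maps with $\phi(i)\in\{i,\sigma(i)\}$ for all $i$. If $P_\phi$ is positive, then no function occurs exactly once, so $\phi$ is constant on each pair. By Lemma~\ref{l:isolate}, whenever $\Lambda_L(g_1,\dots,g_k)\ne0$, there is a $\phi$ that is constant on each pair and has $P_\phi\ne0$.

Let $p_1,\dots,p_k$ be the columns of a matrix with row space $C$, and let $r_1,\dots,r_k$ be the columns of a matrix with row space $C^\perp$. Take $g_i=1_{\{p_i\}}\otimes\gamma_i$, where $\widehat{\gamma_i}$ is the indicator of $\{r_i,-r_i\}$. These functions are real, and $\Lambda_L(g_1,\dots,g_k)>0$ by~\eqref{e:fourier}. Reorder the variables so that the resulting $\phi$ has $\phi(i)=\phi(t+i)=i$ for $i\in[t]$. Both tensor factors of $P_\phi$ are non-zero. The first shows that
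$$(x,y)\in C\ \Longrightarrow\ (x,x)\in C.$$
By~\eqref{e:fourier}, the second shows that there are diagonal $\pm1$ matrices $J,J'$ with
$$(\alpha,\beta)\in C^\perp\ \Longrightarrow\ (J\alpha,J'\alpha)\in C^\perp.$$
Let $D$ be the projection of $C$ to the first $t$ coordinates and let $E=\{e:(0,e)\in C\}$. The first implication gives $C=\{(x,x+e):x\in D,\ e\in E\}$. Hence
$$C^\perp=\{(\alpha,\beta):\alpha+\beta\in D^\perp,\ \beta\in E^\perp\}.$$
The second implication now gives $J'(D^\perp+E^\perp)\se E^\perp$. Comparing dimensions, $D^\perp\se E^\perp$. So $E\se D$, and~\eqref{e:mirror} holds.
\end{proof}

Applying Lemma~\ref{l:isolate} to~\eqref{e:expand}, and then Lemma~\ref{l:pos}, gives the statement we need.

\begin{prop}\label{p:dom}
Let $L$ be irredundant and Sidorenko, and let $g:G\to[-1,1]$ have mean zero. If $\max_{B\ne\emptyset}|\Lambda_B(g)|>0$, then this maximum is attained at a set $B$ for which $L_B$ is mirrored.
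\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:girth}]
On $(\F_q^n)^d$ consider the real function
$$\gamma_n(y^{(1)},\dots,y^{(d)})=\sum_{c\in\F_q^\times}\chi\Big(c\sum_{j=1}^ny_j^{(1)}\cdots y_j^{(d)}\Big),$$
whose values are $-1$ and $q-1$. For non-empty $B$ we have $\Lambda_B(\gamma_n)=\sum_c\beta(c)^n$, where $c$ runs over the vectors with support $B$ and
$$\beta(c)=\E_{x^{(1)},\dots,x^{(d)}\in C}\ \chi\Big(\sum_ic_ix_i^{(1)}\cdots x_i^{(d)}\Big).$$
Averaging over $x^{(1)}$ first shows that $\beta(c)=1$ if $c$ is a relation of degree $d$, and $0\le\beta(c)<1$ otherwise. In the same way $\E\gamma_n\to0$. Put $\varepsilon=q^{-k-1}$ and $g_n=\varepsilon(\gamma_n-\E\gamma_n)$. Then
\begin{equation}\label{e:limit}
\Lambda_B(g_n)\to\varepsilon^{|B|}N_B\qquad(n\to\infty),
\end{equation}
where $N_B\le q^k$ is the number of relations of degree $d$ with support $B$. So for large $n$, every maximiser of $|\Lambda_B(g_n)|$ is the support of a shortest relation of degree $d$. Proposition~\ref{p:dom} gives (i).

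Since $L$ has a relation, $C\ne\F_q^k$, and $s=s(L)$ is finite. By (i), $s$ is even. If $s=2$, then (i) gives a mirrored subsystem in two variables that has an equation, but none of length one. This equation must be $x_i=x_j$, which is excluded. So $s\ge4$.

For (ii), take $B$ as in (i) and write the solution space of $L_B$ as in~\eqref{e:mirror}. Here $2t=s_d(L)\ge s$, because $L_B$ has a relation and hence an equation. Let $(c,c')$ be a relation of degree $d$ with support $B$. For every non-zero $w\in E^\perp$, the vector $(w,-w)$ is an equation of $L_B$, so $w$ has at least $s/2$ non-zero entries. It follows that $E$ projects onto any $s/2-1$ coordinates. Choose a non-zero $e\in E$ with at least $s/2-2$ zero entries. As $E\se D$, the vector $(e,0)$ is a solution of $L_B$. Using it as $x^{(d)}$ shows that $(c_ie_i)_{i\in[t]}$ is a relation of degree $d-1$. Hence $s_{d-1}(L)\le t-s/2+2$, which is (ii). The bound $s_d(L)\ge2^{d+1}$ follows by induction.
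\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dim}]
Put $r=k-m-1$, so that $\dim C=r+1$. We have $r\ge2$ because $4\le s(L)<\infty$. The coordinatewise products of $4r$ vectors of $C$ span a space of dimension at most $\binom{5r}{r}\le(5^5/4^4)^r<13^r$. If $k\ge13^r$, then $s_{4r}(L)\le13^r<2^{4r+1}$, contrary to Theorem~\ref{t:girth}.
\end{proof}

\section{Proof of Theorem~\ref{t:gowers}}\label{s:gowers}

Write $U_j(g)=\|g\|_{U^j}^{2^j}=\Lambda_{Q_j}(g)$ and $\Delta_ag(x)=g(x)g(x+a)$. We recall from~\cite{tv} that the $\|\cdot\|_{U^j}$ are seminorms that increase with $j$, that $U_1(g)=(\E g)^2$, and that $\E_aU_j(\Delta_ag)=U_{j+1}(g)$.

\begin{prop}\label{p:gowers}
Let $L$ be irredundant and Sidorenko, let $|B|\ge2$ and let $d\ge0$. If the functions $g_i$, $i\in B$, satisfy $|g_i|\le\rho\le1$, then
$$\big|\Lambda_B\big((g_i)_{i\in B}\big)\big|\le\max\Big(\{\rho^{2^{d+1}}\}\cup\{U_j(g_i):i\in B,\ 1\le j\le d\}\Big).$$
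\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Assume the statement for $d$. We first prove it for $d+1$ with a single function $g$, and with the loss of a constant factor.

Let $g_0=(g-\E g)/2$. Then $|g_0|\le\rho$ and $U_j(g_0)\le U_j(g)$ for $j\ge1$. Expanding $g=\E g+2g_0$ gives
$$|\Lambda_B(g)|\le U_1(g)+3^k\max_{\emptyset\ne B'\se[k]}|\Lambda_{B'}(g_0)|.$$
If the maximum is non-zero, it is attained at a mirrored $L_{B'}$, by Proposition~\ref{p:dom}. Then $|B'|\ge s(L)\ge4$, since on a smaller set the variables are independent and uniform. Let $I$ be the first half of $B'$, so that $|I|\ge2$. By~\eqref{e:mirror},
$$\Lambda_{B'}(g_0)=\E_e\,\Lambda_I\big((\Delta_{e_i}g_0)_{i\in I}\big),$$
where $e$ is uniform in $E\otimes G$. As $L$ is irredundant, no coordinate vanishes identically on $E$, so each $e_i$ is uniform in $G$. The functions $\Delta_{e_i}g_0$ are bounded by $\rho^2$. Apply the induction hypothesis and bound the maximum by a sum to get
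$$|\Lambda_{B'}(g_0)|\le\rho^{2^{d+2}}+k\sum_{j=1}^dU_{j+1}(g_0).$$
Therefore, for a constant $c$ depending only on $k$ and $d$,
\begin{equation}\label{e:const}
|\Lambda_B(g)|\le c\max\{\rho^{2^{d+2}},U_1(g),\dots,U_{d+1}(g)\}.
\end{equation}

We finish with the tensor power trick. Given $(g_i)_{i\in B}$, apply~\eqref{e:const} to $g=|B|^{-1}\sum_ig_i^{\otimes2t}$, which is bounded by $\rho^{2t}$. Every term in the expansion of $\Lambda_B(g)$ is an even power, so $\Lambda_B(g)\ge k^{-k}\Lambda_B((g_i)_i)^{2t}$. The triangle inequality gives $U_j(g)\le\max_iU_j(g_i)^{2t}$. Taking $2t$-th roots and letting $t\to\infty$ proves the statement for $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gowers}]
Let $g=1_A-\alpha$ and $u=\|g\|_{U^d}\le1$. We may assume that $u>0$, as otherwise $g=0$. Define $\tau$ by $\tau^{2^{d+1}}=u^4$. Then $U_1(\tau g)=0$ and $U_j(\tau g)\le u^4$ for $2\le j\le d$. Proposition~\ref{p:gowers} with $\rho=\tau$ gives $\tau^{|B|}|\Lambda_B(g)|\le\tau^{2^{d+1}}$ whenever $|B|\ge2$. Since $k<2^{d+1}\le2k$, we obtain $|\Lambda_B(g)|\le\tau\le u^{2/k}$. The terms with $|B|=1$ vanish, and the theorem follows on expanding $\Lambda_L(\alpha+g)$.
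\end{proof}

To see that the order $d$ is optimal, let $L$ be $Q_d$ with $k-2^d$ free variables added, and take the functions $g_n$ of~\eqref{e:limit} for degree $d-1$. The system $L$ has a relation of this degree. The cube $Q_{d-1}$ has none, by Theorem~\ref{t:girth}. So $\|g_n\|_{U^{d-1}}\to0$, while $\Lambda_L(1+g_n)$ tends to a limit greater than $1$. Sampling a set with probabilities $(1+g_n)/2$ gives the same conclusion for sets.

\section{Proof of Theorem~\ref{t:ex}}\label{s:ent}

We use conditionally independent copies, as in the proof for tree templates in~\cite{klm}. The difference is that the variable being copied is then discarded, and we pay for this with a second system. Logarithms are to base $2$. By Jensen's inequality, if $w\ge0$ is a function on a finite set and $X$ is a random variable with $w(X)>0$, then
\begin{equation}\label{e:gibbs}
\log\sum_xw(x)\ge H(X)+\E\log w(X),
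\end{equation}
with equality when the law of $X$ is proportional to $w$.

\begin{lem}\label{l:gadget}
Let $M$ be a matrix with $m$ rows and rank $m$, and let $v_1,v_2,v_3\in\F_q^m$ have sum zero. Then the systems with matrices $(M,-M,v_1,v_2,v_3)$ and $(M,-M)$ satisfy
$$\Lambda_{(M,-M,v_1,v_2,v_3)}(f)\cdot\Lambda_{(M,-M)}(f)\ge1$$
for every $f\ge0$ with $\E f=1$.
\end{lem}

\begin{proof}
Put $N=|G|^m$. Let $Z$ have law $f/|G|$. Let $Y\in G^m$ be independent of $Z$, and distributed as $M$ applied to a vector of independent copies of $Z$. Then
$$\Lambda_{(M,-M)}(f)=N\sum_y\Pr(Y=y)^2\ge N2^{-H(Y)}.$$
Also $\Lambda_{(M,-M,v_1,v_2,v_3)}(f)=Np$, where $p$ is the probability that
\begin{equation}\label{e:five}
Y_1-Y_2+v_1Z_1+v_2Z_2+v_3Z_3=0
\end{equation}
when the $Y_i$ and $Z_i$ are independent copies of $Y$ and $Z$.

We construct a dependent solution of~\eqref{e:five} with the same marginals. Sample $(Y,Z)$ and put $Z_3=Z$. Let $(Y_1,Z_1)$ be a conditionally independent copy of $(Y,Z)$ given $Y+v_1Z$. Let $(Y_2,Z_2)$ be a conditionally independent copy of $(Y,Z)$ given $Y-v_2Z$, the two copies being independent given $(Y,Z)$. Then
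$$Y_1+v_1Z_1=Y+v_1Z\qquad\text{and}\qquad Y_2-v_2Z_2=Y-v_2Z,$$
and subtracting gives~\eqref{e:five}. The first identity also shows that $Y$ is a function of $(Y_1,Z_1,Z_3)$. By the chain rule,
\begin{align*}
H(Y_1,Y_2,Z_1,Z_2,Z_3)&=3H(Y,Z)-H(Y+v_1Z)-H(Y-v_2Z)\\
&\ge3H(Y)+3H(Z)-2\log N.
\end{align*}
Apply~\eqref{e:gibbs} on the solutions of~\eqref{e:five}, with $w$ the product of the five marginal probabilities. Here $\E\log w=-2H(Y)-3H(Z)$, so $\log p\ge H(Y)-2\log N$. The two densities therefore have product at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
The system is irredundant, and its density is the product of the densities of its two equations. So it is Sidorenko by Lemma~\ref{l:gadget} with $M=(1\ \ 1)$. Any generating set contains an equation that involves the variables $x_i$. Such an equation has length $7$ or $11$, and is not Sidorenko by Theorem~\ref{t:klm}.
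\end{proof}

\section{Proof of Theorem~\ref{t:und}}\label{s:und}

Given subsets $A_1,\dots,A_c,B_1,\dots,B_c$ of $[\ell]$, consider the inequality
\begin{equation}\label{e:info}
\sum_{i=1}^cH(X_{A_i})\le\sum_{i=1}^cH(X_{B_i}).
\end{equation}
It is \emph{valid} if it holds for every random vector $X=(X_1,\dots,X_\ell)$ with finitely many values. We allow repeated and empty sets, so every homogeneous linear inequality between joint entropies with integer coefficients has this form.

\begin{thm}[Theorem 1.2 in~\cite{bag}; see also~\cite{bag2}]\label{t:iip}
No algorithm decides whether a given inequality~\eqref{e:info} is valid.
\end{thm}

Theorem~\ref{t:und} therefore follows from the next proposition, whose proof does not use Theorem~\ref{t:iip}.

\begin{prop}\label{p:red}
Fix $q\ge4$ and an even $s\ge4$. From an inequality~\eqref{e:info} one can compute a system $L$ over $\F_q$ with $s(L)=s$ that is Sidorenko if and only if~\eqref{e:info} is valid.
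\end{prop}

We encode~\eqref{e:info} as a comparison between disjoint copies of a pattern and copies glued in a star. This encoding is the one used for database queries in~\cite{bag}, and it builds on~\cite{kr,akns}. We realise it in frequency space, and use Lemma~\ref{l:gadget} to turn the comparison into a Sidorenko inequality. As in~\cite{fpz,dlz}, counterexamples are specified by their Fourier coefficients.

The first step is a rigid set of frequencies. Let $U=\F_q^\ell$, with standard basis $e_1,\dots,e_\ell$, and let $U_S$ be the span of the $e_j$ with $j\in S$. A \emph{line} is a one-dimensional subspace.

\begin{lem}\label{l:rigid}
Let $q\ge4$. There are $r\ge2$, a set $K\se V=\F_q^r$ consisting of one non-zero vector from each line, and a partition $(K_u)_{u\in U}$ of $K$ with the following properties, where $K^*=K\cup(-K)\cup\{0\}$.
\begin{enumerate}
\item If $\gamma:V\to V$ is linear and $\gamma(K_0)\se K^*$, then $\gamma\in\{0,\id,-\id\}$.
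\item If $u\in U$ and $z\in V\setminus\{0\}$, then $K_u+z\not\se K^*$.
\item There are $v_1,v_2,v_3\in K_0$ with sum zero.
\end{enumerate}
\end{lem}

\begin{proof}
For each line choose its representative and the index $u$ of its class uniformly and independently. As $q\ge4$, at most half of the non-zero vectors of any line lie in $K^*$. We show that each property holds with probability tending to $1$ as $r\to\infty$.

For (iii), take $\lfloor r/2\rfloor$ independent planes, and in each of them a triple with sum zero on three distinct lines. These triples lie in $K_0$ independently, each with probability at least $(q|U|)^{-3}$.

For (ii), fix $u$ and $z$. In each of the at least $q^{r-2}$ planes containing $z$, pick a vector $y$ that is not a multiple of $z$. The lines spanned by all these vectors $y$ and $y+z$ are distinct. So the events `$y\in K_u$ and $y+z\notin K^*$' are independent, and each has probability at least $1/(2q|U|)$. A union bound over $u$ and $z$ suffices.

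For (i), scalar maps are dealt with by the fact that $K_0\ne\emptyset$. Fix a non-scalar $\gamma$. Its eigenvectors lie in the union of two proper subspaces, so at least $q^r/2$ vectors are not eigenvectors. Hence there are at least $q^{r-1}/2$ lines $p$ for which $\gamma(p)$ is a line different from $p$. A random bipartition of the lines gives a set $\mathcal P$ of at least $q^{r-1}/8$ of them with $\gamma(p)\notin\mathcal P$ for all $p\in\mathcal P$. Condition on the choices for the lines outside $\mathcal P$. Independently for each $p\in\mathcal P$, with probability at least $1/(2|U|)$ its representative lies in $K_0$ and is mapped outside $K^*$. A union bound over the at most $q^{r^2}$ maps $\gamma$ completes the proof.
\end{proof}

Such a configuration can be found by exhaustive search. By (i), $K_0$ spans $V$, since otherwise a map of rank one would annihilate it. By (ii), every $K_u$ is non-empty. Note also that $K^*$ contains no line.

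\begin{proof}[Proof of Proposition~\ref{p:red}]
Let $W=U^{c+1}$, with inclusions $\phi_0,\dots,\phi_c:U\to W$. Let $M$ be the matrix whose columns are the vectors
$$(\kappa,\phi_i(u))\in V\oplus W\qquad(0\le i\le c,\ u\in U,\ \kappa\in K_u),$$
each repeated $2s$ times.

Form $W'$ from $c+1$ copies of $U$, numbered $0,\dots,c$, as follows. For each $i\in[c]$, identify the subspace $U_{A_i}$ of copy $i$ with that of copy $0$. Then add direct summands $U_{B_1},\dots,U_{B_c}$. Let $\psi_i:U\to W'$ and $\psi_i':U_{B_i}\to W'$ be the natural maps, and put $b(u)=|\{i:u\in U_{B_i}\}|$. For each $u\in U$ and $\kappa\in K_u$, the matrix $M'$ has the following columns in $V\oplus W'$:
\begin{itemize}
\item $(\kappa,\psi_0(u))$, repeated $s(c+2-b(u))$ times;
\item $(\kappa,\psi_i(u))$ for each $i\in[c]$, repeated $s$ times;
\item $(\kappa,\psi_i'(u))$ for each $i\in[c]$ with $u\in U_{B_i}$, repeated $s$ times.
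\end{itemize}
Both matrices have full row rank. In each of them, every $\kappa\in K$ is the first component of exactly $s(2c+2)$ columns.

Choose $\lambda\in\F_q\setminus\{0,1,-1\}$. Let $L$ be the union, on disjoint sets of variables, of
$$L_1=(M,-M,v_1,v_2,v_3),\qquad L_2=(M',-M'),\qquad L_3=(\lambda,-\lambda,1,-1,\dots,1,-1),$$
where $v_j$ stands for $(v_j,0)$ and the single equation $L_3$ has length $s$. Every column of $M$ and $M'$ is repeated at least $s$ times, so $s(L)=s$. In particular, $L$ is irredundant. We have $\Lambda_L=\Lambda_{L_1}\Lambda_{L_2}\Lambda_{L_3}$.

A linear map $\xi:V\oplus W\to G$ consists of a linear map $\gamma:V\to G$ and tuples $x^0,\dots,x^c\in G^\ell$. It sends $(\kappa,\phi_i(u))$ to $\gamma\kappa+u\cdot x^i$. A linear map $V\oplus W'\to G$ consists of $\gamma$, tuples $x^0,\dots,x^c\in G^\ell$ such that $x^i$ agrees with $x^0$ on $A_i$, and tuples $y^i\in G^{B_i}$ for $i\in[c]$.

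\medskip\noindent\emph{Suppose that~\eqref{e:info} is valid.} Let $f\ge0$ have mean $1$. By~\eqref{e:fourier}, $\Lambda_{L_3}(f)\ge1$. So by Lemma~\ref{l:gadget} it suffices to show that $\Lambda_{(M,-M)}(f)\le\Lambda_{L_2}(f)$. We expand both sides by~\eqref{e:fourier} and compare the contributions of each $\gamma$. Put
$$F_u(\eta)=\prod_{\kappa\in K_u}|\widehat f(\gamma\kappa+\eta)|^{2s}.$$
The contribution to $\Lambda_{(M,-M)}(f)$ is $Z^{c+1}$, where $Z=\sum_{x\in G^\ell}\prod_uF_u(u\cdot x)^2$. The contribution to $\Lambda_{L_2}(f)$ is
$$Z'=\sum_{(x^i),(y^i)}\ \prod_uF_u(u\cdot x^0)^{c+2-b(u)}\prod_{i=1}^c\Big(\prod_{u\in U}F_u(u\cdot x^i)\prod_{u\in U_{B_i}}F_u(u\cdot y^i)\Big).$$
We may assume that $Z>0$. Let $X$ have law proportional to $\prod_uF_u(u\cdot x)^2$. Then $\log Z=H(X)+2\mathcal E$, where $\mathcal E=\sum_u\E\log F_u(u\cdot X)$.

Put $X^0=X$. Independently for each $i\in[c]$, let $X^i$ be a conditionally independent copy of $X$ given $X_{A_i}$, and let $Y^i$ be a copy of $X_{B_i}$ independent of everything else. By~\eqref{e:info}, the joint entropy of these tuples is
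$$(c+1)H(X)-\sum_iH(X_{A_i})+\sum_iH(X_{B_i})\ge(c+1)H(X).$$
Each $F_u$ has total exponent $2c+2$ in the summand of $Z'$, and each of its arguments is distributed as $u\cdot X$. So~\eqref{e:gibbs} gives
$$\log Z'\ge(c+1)H(X)+(2c+2)\mathcal E=\log Z^{c+1}.$$
Hence $L$ is Sidorenko.

\medskip\noindent\emph{Suppose that~\eqref{e:info} is not valid.} By continuity it fails for some $X$ with rational probabilities. We pass to a type class, as in~\cite{cy}. For a large multiple $N$ of the denominators, let $R$ be the set of sequences of $N$ values of $X$ in which every value occurs in exact proportion to its probability. View each element of $R$ as an $\ell$-tuple of strings, and let $R_S$ be the projection of $R$ to the coordinates in $S$. Permuting the $N$ positions acts transitively on $R$, so all fibres of $R\to R_S$ have the same size. Moreover $|R_S|=2^{NH(X_S)+o(N)}$. Put $\beta=1/(4|K|)$. For large $N$ we have
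$$\theta:=\prod_{i=1}^c\frac{|R_{B_i}|}{|R_{A_i}|}\le\beta^3.$$

Label the strings by vectors, so that $R\se V_1\times\dots\times V_\ell$ for some $\F_q$-spaces $V_j$. Let $G=V\oplus V_1\oplus\dots\oplus V_\ell$, and let $\pi:G\to V$ be the projection. Define $f$ by $\widehat f(0)=1$ and
$$\widehat f\big(\pm(\kappa+u\cdot x)\big)=\begin{cases}-\beta&\text{if }u=0,\\ \delta&\text{if }u\ne0,\end{cases}\qquad(u\in U,\ \kappa\in K_u,\ x\in R),$$
with all other coefficients zero. This is well defined, since $\pi$ recovers $\kappa$ up to sign. The function $f$ is real and has mean $1$. It is non-negative if $\delta>0$ is small enough. Let $\Sigma$ be the support of $\widehat f$. Then $\pi(\Sigma)\se K^*$ and $\Sigma\cap\ker\pi=\{0\}$. In particular, no non-zero $\eta$ has both $\eta$ and $\lambda\eta$ in $\Sigma$, so $\Lambda_{L_3}(f)=1$.

We now find all $\xi$ that send every column of $M$, or of $M'$, into $\Sigma$. Let $z$ be any of the tuples $x^i$ or $y^i$ of such a map, and let $S$ be its index set. The columns with $u=0$ and Lemma~\ref{l:rigid}(i) show that $\pi\gamma\in\{0,\id,-\id\}$.

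If $\pi\gamma=0$, then $\gamma(K_0)=\{0\}$, so $\gamma=0$. For $j\in S$, the columns with $u$ a multiple of $e_j$ show that all multiples of $z_j$ lie in $\Sigma$. As $K^*$ contains no line, $\pi z_j=0$, and so $z_j=0$. Thus $\xi=0$.

Otherwise, replacing $\xi$ by $-\xi$ if necessary, we have $\pi\gamma=\id$. The only point of $\Sigma$ above $\kappa\in K_0$ is $\kappa$ itself, so $\gamma$ is the inclusion of $V$. The columns with $u=e_j$ give $K_{e_j}+\pi z_j\se K^*$, so $\pi z_j=0$ by Lemma~\ref{l:rigid}(ii). The condition on $z$ now says that $u\cdot z\in\{u\cdot x:x\in R\}$ for all $u\in U_S$. Taking $u=e_j$ gives $z_j\in V_j$, and taking $u=\sum_{j\in S}e_j$ then gives $z\in R_S$. Conversely, every $z\in R_S$ satisfies the condition.

Up to sign, the number of non-zero admissible $\xi$ is therefore $|R|^{c+1}$ for $M$, and
$$|R|\prod_{i=1}^c\frac{|R|}{|R_{A_i}|}\,|R_{B_i}|=\theta|R|^{c+1}$$
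for $M'$. At a column with first component $\kappa$, the value of $\widehat f$ depends only on $\kappa$. Each $\kappa$ occurs equally often in $M$ and in $M'$. So all these maps give the same positive term in the expansions~\eqref{e:fourier} of $(M,-M)$ and $(M',-M')$. In $L_1$, the columns $v_1,v_2,v_3$ multiply this term by $-\beta^3$. Hence, for some $\omega>0$,
$$\Lambda_L(f)=(1-\beta^3\omega)(1+\theta\omega)=1-(\beta^3-\theta)\omega-\beta^3\theta\omega^2<1.$$
Thus $L$ is not Sidorenko.
\end{proof}

\section{Discussion and further research directions}

Non-Sidorenko systems can be enumerated, by searching through the sets $A\se\F_q^n$. So for $q\ge4$, Theorem~\ref{t:und} implies that Sidorenko systems cannot be enumerated. Every effective list of constructions, such as tree templates or Cauchy--Schwarz arguments, misses some of them. It also follows that no computable function of $L$ bounds the dimension of a smallest counterexample.

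Theorems~\ref{t:girth} and~\ref{t:gowers} hold over every finite field, but we have not proved Theorem~\ref{t:und} for $q=2$ or $q=3$. For these fields the support of the Fourier transform of a real function is a union of lines, and Lemma~\ref{l:rigid} has no analogue.

\begin{ques}
Is the Sidorenko property undecidable over $\F_2$ and over $\F_3$?
\end{ques}

The systems in Proposition~\ref{p:red} have unbounded rank, so the classification in each fixed rank $m\ge2$ remains open. Theorem~\ref{t:ex} shows that already in rank two the answer must allow one equation to compensate for another on disjoint variables.

\begin{ques}
Is there an algorithm that decides whether a system of two equations is Sidorenko?
\end{ques}

Finally, cubes are extremal in Theorems~\ref{t:girth} and~\ref{t:gowers}. We do not know whether they are also extremal in Corollary~\ref{c:dim}.

\begin{ques}
Does every irredundant Sidorenko system with $k$ variables and rank $m$ satisfy $k\le2^{k-m-1}$?
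\end{ques}

\end{document}
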